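# Edgeworth expansions on Wiener space and the finite moment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Edgeworth expansion of any order $k$, in total variation, for vector-valued Wiener functionals. The only hypothesis is an upper bound on the first $k+2$ derivatives, and the case $k=0$ is a second-order Poincaré inequality. For polynomials of bounded degree the hypothesis follows from a single moment bound $\|F\|_M\le L\sqrt M$. The expansion is then uniform in its order and reaches accuracy $e^{-cM}$. We also settle whether the fourth moment theorem has a finite-moment analogue for sums of chaoses. In every degree $d\ge3$, no finite number of moments forces normality. However, $m$ Gaussian moments force distance $O(e^{-cm})$ from the Gaussian law, and this is sharp up to a factor $\log m$ in the exponent. As applications we obtain expansions of all orders in the Breuer–Major theorem for summable covariances, and the optimal Cramér range on a Wiener chaos.

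## 1. Introduction

### 1.1 Notation

Let $X=(X_1,X_2,\dots)$ be independent standard Gaussian variables. We write $D$ for the Malliavin derivative, $\mathbb D^{j,p}$ for the Sobolev spaces, $\mathcal W_q$ for the $q$th chaos, and $\mathcal P_d=\mathcal W_0\oplus\dots\oplus\mathcal W_d$; see [NP12]. Put
$$\Pi_sV(x)=\mathbb E\,V\big(sx+\sqrt{1-s^2}\,X\big),\qquad R=\int_0^1\Pi_s\,ds .$$
Thus $RD=-D\mathsf L^{-1}$, where $\mathsf L$ is the Ornstein–Uhlenbeck generator. The Gamma factors of a scalar functional $G$ are $\Gamma^{(1)}=G$ and $\Gamma^{(j+1)}=\langle DG,RD\Gamma^{(j)}\rangle$.

A random vector $F\in\mathbb R^r$ is *standardized* if it is centered with identity covariance. Its law is $\mu_F$, and $F_\theta=\langle\theta,F\rangle$ for unit vectors $\theta$. We write $\gamma$ for the standard Gaussian law and its density, $Z\sim\gamma$, and $\|\mu\|$ for the total variation norm of a signed measure.

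Let $\kappa_l(z)$ be the homogeneous polynomial on $\mathbb C^r$ that equals the $l$th cumulant of $\langle z,F\rangle$ for real $z$. The *Edgeworth measure* $\mathcal E_k$ is defined by
$$\exp\Big(\sum_{l\ge3}\lambda^{l-2}\frac{\kappa_l(z)}{l!}\Big)=\sum_{j\ge0}\lambda^jP_j(z),\qquad \mathcal E_k=\sum_{j=0}^kP_j(-\nabla)\gamma. \tag{1}$$
It involves the cumulants up to order $k+2$, and $\mathcal E_k/\gamma$ is a polynomial of degree at most $3k$.

### 1.2 Previous results

Tudor and Yoshida [TY] set out to show that the asymptotic expansion of a Wiener functional is governed, at every order, by its cumulants. They assume bounds on Sobolev norms of high order and rates for $\Gamma^{(2)}$ and the cumulants. They also assume that the fluctuation of the last Gamma factor is smaller than the desired error. This leaves two questions.

**Which checkable property of $F$ produces an expansion?** At order zero, the answer is the second-order Poincaré inequality of Chatterjee [Ch], developed further in [NPR, Vi]. At higher orders, the strongest unconditional results concern scalar polynomials. Put $v=\|\Gamma^{(2)}-1\|_2$. Mansanarez, Poly and Swan [MPS] proved expansions on $\mathcal W_q$ with error $O(v^{m+1})$ for each fixed $m$. Mansanarez [Ma] extended this to $\mathcal P_d$. The optimal rate without correction terms is known for a single chaos [NP15] and for chaos vectors [CCL].

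**How much do the moments alone determine?** On $\mathcal W_q$, the second and fourth moments characterize normal convergence [NuP]. Basse-O'Connor, Kramer-Bang and Svendsen [BKS] extended this to sums of two chaoses of opposite parity. They also found a non-Gaussian element of $\mathcal W_1\oplus\mathcal W_3$ with zero fourth cumulant. Its sixth moment detects it, so it remained possible that some number $m(d)$ of moments suffices on $\mathcal P_d$.

### 1.3 General functionals

Take a tree with $j$ vertices. Give each vertex $v$ a unit vector $\theta_v$ and a point $x_v$. Place the tensor $D^{\deg v}F_{\theta_v}(x_v)$ at $v$ and contract one index along each edge. For $j\ge2$ the resulting scalar is a *closed contraction* of size $j$.

If we place one additional derivative at a chosen root and leave that index free, we get a vector, called a *rooted contraction*. For scalar $F$, the rooted contractions of size at most three are
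$$DF,\qquad D^2F[DF,\cdot],\qquad D^2F\big[D^2F[DF,\cdot],\cdot\big],\qquad D^3F[DF,DF,\cdot],$$
with each factor evaluated at its own point.

Let $K\ge1$ and $0<\varepsilon\le1$. We say that $F$ satisfies $\mathbf T(J,p,K,\varepsilon)$ if
$$\big\|\,|T(X^1,\dots,X^j)|\,\big\|_{p/j}\le K^j\varepsilon^{j-1}$$
for every rooted contraction $T$ of size $j\le J$ and every coupling $X^1,\dots,X^j$ of copies of $X$. A sufficient condition is
$$\big\|\,\|D^jF_\theta\|_{\rm op}\big\|_p\le K\varepsilon^{j-1}\qquad(1\le j\le J,\ |\theta|=1), \tag{2}$$
where $\|A\|_{\rm op}=\sup_{|h_i|\le1}|A[h_1,\dots,h_j]|$. Indeed, $|T|$ is at most the product of the operator norms at the vertices, and $T$ contains $2j-1$ derivatives in all.

**Theorem 1 (a Poincaré inequality of every order).** *Let $k\ge0$ and $p=4(k+1)$. If $F\in(\mathbb D^{k+2,p})^r$ is standardized and satisfies $\mathbf T(k+2,p,K,\varepsilon)$, then*
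$$\|\mu_F-\mathcal E_k\|\le C(r,k,K)\,\varepsilon^{k+1}.$$

No assumption is made on Gamma factors, cumulants or the Malliavin matrix.

**Corollary (Breuer–Major to all orders).** *Let $A\ge1$, and let $\xi_1,\dots,\xi_n$ be jointly Gaussian $N(0,1)$ variables with $\max_i\sum_j|\mathbb E\xi_i\xi_j|\le A$. Let $\varphi_i:\mathbb R\to\mathbb R^r$ have weak derivatives satisfying $\|\varphi_i^{(l)}(Z)\|_{4(k+1)}\le A$ for $0\le l\le k+2$. Suppose that $S=\sum_i\varphi_i(\xi_i)$ has $\operatorname{Cov}S\ge(n/A)I$. Then $F=(\operatorname{Cov}S)^{-1/2}(S-\mathbb ES)$ satisfies*
$$\|\mu_F-\mathcal E_k\|\le C(r,k,A)\,n^{-(k+1)/2}.$$

The stationary scalar case with $k=0$ is in [NNP]. The classical expansions for dependent sums [GH] require mixing and a conditional Cramér condition. Neither is needed here.

### 1.4 Polynomials

**Theorem 2 (one moment gives every order).** *Let $F\in\mathcal P_d^r$ be standardized. Suppose that, for one number $M\ge2$,*
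$$\|F_\theta\|_M\le L\sqrt M\qquad(|\theta|=1). \tag{3}$$
*Then, with $c,C>0$ depending only on $d,r,L$,*
$$|\kappa_l(\theta)|\le l!\,C^lM^{1-l/2}\qquad(3\le l\le M-1), \tag{4}$$
$$\|\mu_F-\mathcal E_k\|\le\Big(\frac{C(k+1)}M\Big)^{(k+1)/2}\qquad(0\le k\le cM). \tag{5}$$
*In particular, $\|\mu_F-\mathcal E_{\lfloor aM\rfloor}\|\le6e^{-aM}$ for all sufficiently small $a>0$, depending only on $d,r,L$.*

So $F$ obeys the estimates of a smooth sum of $M$ independent terms. The theorem applies to every central limit theorem in $\mathcal P_d^r$. If $F_n\to\gamma$ in law, then all moments converge by hypercontractivity, so (3) holds with $L=2$ and some $M_n\to\infty$.

There is also an explicit choice of $M$. For standardized scalar $G\in\mathcal P_d$ and $p\ge2$, we have $\mathbb E|G|^p=(p-1)\mathbb E[|G|^{p-2}\Gamma^{(2)}]$. Hölder's inequality and hypercontractivity give
$$\|G\|_p^2\le p\,\|\Gamma^{(2)}\|_{p/2}\le p\,(1+p^{d-1}v). \tag{6}$$
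For $d\ge2$ we may therefore take $M=v^{-1/(d-1)}$. The resulting accuracy $\exp(-cv^{-1/(d-1)})$ is smaller than every power of $v$.

For the second question, define
$$\delta_d(m)=\sup\big\{\|\mu_F-\gamma\|:\ F\in\mathcal P_d,\ \ \mathbb EF^j=\mathbb EZ^j\text{ for }1\le j\le m\big\}.$$
Diagonalizing a quadratic polynomial shows that $\delta_2(4)=0$.

**Theorem 3 (the finite moment problem).** *For all $d\ge3$ and $m\ge3$,*
$$m^{-Cm}\le\delta_d(m)\le C_d\,e^{-c_dm},$$
*where $C$ is absolute and $c_d>0$. The lower bound is realized by a cubic polynomial in $m$ variables. In particular, no finite set of moments characterizes normality, or normal convergence, on $\mathcal P_3$.*

We do not know whether the factor $\log m$ between the two exponents can be removed.

Letting $m$ grow slowly gives cubic polynomials $F_N\to\gamma$ for which each cumulant of order at least three is eventually zero, while $\|\mu_{F_N}-\gamma\|\ge1/\log N$ for large $N$. Decay of the individual cumulants, however fast, therefore cannot justify an expansion. Some further hypothesis, such as (3), is necessary.

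The last result concerns relative errors on $\mathcal W_q$. Improving on Schulte and Thäle [ST], Fang and Koike [FK] obtained a vanishing relative error for $x=o(\kappa_4^{-1/(4q)})$. They left the sharpness of their range open for $q\ge3$. We determine the optimal range in terms of $\kappa_4$.

**Theorem 4 (the Cramér range).** *For $q\ge3$ there are $c,C>0$ such that every $F\in\mathcal W_q$ with variance one and $\kappa=\mathbb EF^4-3\le c$ satisfies*
$$\Big|\frac{\mathbb P(F>x)}{\mathbb P(Z>x)}-1\Big|\le C\kappa^{1/8}\qquad\big(0\le x\le c\,\kappa^{-1/(4q-4)}\big).$$
*There is a sequence in $\mathcal W_q$ with $\kappa\to0$ for which the ratio at $x=C\kappa^{-1/(4q-4)}$ tends to infinity.*

### 1.5 Standard tools

We use three standard facts [NP12, Pi]:

- the covariance identity $\operatorname{Cov}(G,G')=\mathbb E\langle RDG,DG'\rangle$;
- the Maurey–Pisier inequality $\|G-\mathbb EG\|_q\le2\sqrt q\,\||DG|\|_q$, for smooth integrable $G$ and $q\ge1$;
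- hypercontractivity, $\|G\|_q\le(q-1)^{d/2}\|G\|_2$, for $G\in\mathcal P_d$ and $q\ge2$.

In Theorems 1 and 2 we may assume that $F$ is a polynomial in finitely many variables. For Theorem 1, approximate $F$ in $\mathbb D^{k+2,p}$ by such polynomials and standardize them. Contractions are multilinear and bounded by products of Hilbert–Schmidt norms. By Hölder's inequality, the approximants eventually satisfy the hypothesis with $2K$. Their cumulants up to order $k+2$ converge, and the total variation norm is lower semicontinuous under weak convergence. For Theorem 2, approximate within $\mathcal P_d$ and replace $L$ by $2L$.

## 2. Cumulants and low frequencies

Let $F$ be a standardized polynomial on $\mathbb R^n$ satisfying $\mathbf T(k+2,p,K,\varepsilon)$ with $p\ge k+3$. The constants in this section do not depend on $k$.

Take a contraction $T$, numbers $s_v\in[0,1]$, and random vectors $Y_v\sim N(0,(1-s_v^2)I_n)$ with any joint law. Call
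$$A(x)=\mathbb E\,T\big((s_vx+Y_v)_v\big)$$
an *atom* of *weight* $\sigma=\sum_vs_v$. It is closed or rooted according as $T$ is. The definitions give three rules.

1. If $A$ is closed, then $DA=\sum_vs_vA_v$, where $A_v$ is the same atom rooted at $v$.
2. The operator $\Pi_s$ maps an atom to an atom with parameters $ss_v$.
3. The inner product of two rooted atoms is a closed atom. Sizes add and weights add.

Let $\mathcal S_j$ be the closed absolutely convex hull of the closed atoms of size $j$. It lies in a finite-dimensional space of polynomials.

Cutting an edge writes a closed contraction as the inner product of two rooted ones. The inequalities of Jensen and Hölder therefore give
$$\|S\|_{p/j}\le K^j\varepsilon^{j-2}\qquad(S\in\mathcal S_j,\ 2\le j\le k+3). \tag{7}$$
Rule 1 and the Maurey–Pisier inequality give
$$\|S-\mathbb ES\|_q\le4K^2\sqrt q\,\varepsilon\qquad(S\in\mathcal S_2,\ 1\le q\le p/2). \tag{8}$$

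The next proof uses the exponential weight of the Battle–Federbush tree bound [BF].

**Lemma 5.** *The Gamma factors of $G=F_\theta$ satisfy $\Gamma^{(j)}\in e^j\mathcal S_j$ for $j\ge2$.*

*Proof.* Let $\mathcal S_j^*\subset\mathcal S_j$ be the closed absolutely convex hull of the functions $e^{-\sigma}A$, where $A$ is a closed atom of size $j$ and weight $\sigma$. First,
$$\Gamma^{(2)}=\int_0^1\langle DG,\Pi_sDG\rangle\,ds\in e^2\mathcal S_2^*.$$
By the three rules,
$$\langle DG,RD(e^{-\sigma}A)\rangle=\int_0^1\sum_vs_ve^{-\sigma}A_{v,s}\,ds,$$
where $A_{v,s}$ is a closed atom of size $j+1$ and weight $1+s\sigma$. Since $\int_0^1\sigma e^{-\sigma}e^{1+s\sigma}ds\le e$, the map $S\mapsto\langle DG,RDS\rangle$ sends $\mathcal S_j^*$ into $e\mathcal S_{j+1}^*$. The lemma follows by induction. ∎

**Lemma 6.** *Let $B=8(2e^2K)^3$. Then:*

*(i) $|\kappa_l(\theta)|\le(l-1)!\,(eK)^l\varepsilon^{l-2}$ for $3\le l\le k+2$.*

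*(ii) $|P_j(z)|\le(B\varepsilon|z|)^je^{|z|^2/4}$ for $j\le k$ and $z\in\mathbb C^r$.*

*(iii) $|\widehat\mu_F(t)-\widehat{\mathcal E}_k(t)|\le(2+B^2|t|^2)(B\varepsilon|t|)^{k+1}$ whenever $B\varepsilon|t|\le1/2$.*

*Proof.* Let $G=F_\theta$ and $\phi(s)=\mathbb Ee^{\mathrm isG}$. The covariance identity gives
$$\mathbb E[\Gamma^{(j)}e^{\mathrm isG}]=\phi(s)\,\mathbb E\Gamma^{(j)}+\mathrm is\,\mathbb E[\Gamma^{(j+1)}e^{\mathrm isG}].$$
Iterating, as in [TY], we get for every $J\ge2$
$$\phi'(s)=\phi(s)\sum_{l=2}^J\mathrm i(\mathrm is)^{l-1}\mathbb E\Gamma^{(l)}+\mathrm i(\mathrm is)^J\,\mathbb E[\Gamma^{(J+1)}e^{\mathrm isG}]. \tag{9}$$
Comparing Taylor coefficients gives the known formula $\kappa_l(\theta)=(l-1)!\,\mathbb E\Gamma^{(l)}$. Now (i) follows from Lemma 5 and (7).

Put $A_0=2e^2K$. Polarization costs a factor $e^l$, and splitting $z$ into real and imaginary parts costs $2^l$. Hence $|\kappa_l(z)|/l!\le(A_0|z|)^l\varepsilon^{l-2}$.

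Truncate the sum in the exponent of (1) at $l=k+2$, and call the resulting coefficients $\widetilde P_j$. They equal $P_j$ for $j\le k$. On the circle $|\lambda|=1/(B\varepsilon|z|)$, the truncated exponent has modulus at most $2A_0^3|z|^2/B=|z|^2/4$. Cauchy's estimate gives the bound in (ii) for every $\widetilde P_j$.

For (iii), write $t=s\theta$ with $s\ge0$, and put $\Lambda(s)=\sum_{l=2}^{k+2}\kappa_l(\mathrm is\theta)/l!$. By (i),
$$\operatorname{Re}\Lambda'(s)\le-s+2(eK)^3\varepsilon s^2\le0\qquad\text{when }B\varepsilon s\le1.$$
By (9) with $J=k+2$, Lemma 5 and (7), we have $|\phi'-\Lambda'\phi|\le s^{k+2}(eK)^{k+3}\varepsilon^{k+1}$. Variation of constants yields
$$|\phi(s)-e^{\Lambda(s)}|\le(eKs)^2(eK\varepsilon s)^{k+1}.$$
Finally, $e^{\Lambda(s)}-\widehat{\mathcal E}_k(t)=e^{-s^2/2}\sum_{j>k}\widetilde P_j(\mathrm it)$ has modulus at most $2(B\varepsilon s)^{k+1}$. ∎

## 3. Proof of Theorem 1

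We first show, by integration by parts, that $\mu_F$ is close to *some* polynomial multiple of $\gamma$. Lemma 6 then identifies the polynomial. Constants depend only on $r,k,K$.

**Lemma 7.** *Let $w\in L^1(\gamma)$ be smooth on $\mathbb R^r$, and let $Q$ be a polynomial vector field of degree less than $\ell$. There is a polynomial $P$ of degree at most $\ell$ with*
$$\|w-P\|_{L^1(\gamma)}\le C(r,\ell)\,\|\nabla w-Q\|_{L^1(\gamma)}.$$

*Proof.* On the finite-dimensional space of such fields, consider the seminorm $N(Q)=\inf_f\|\nabla f-Q\|_{L^1(\gamma)}$, where $f$ ranges over smooth functions. If $N(Q)=0$, then $Q$ is curl-free, so it is the gradient of a polynomial of degree at most $\ell$. By equivalence of norms on the quotient by these gradients, some polynomial $P$ of degree at most $\ell$ satisfies $\|Q-\nabla P\|_{L^1(\gamma)}\le CN(Q)$. Apply the Maurey–Pisier inequality with $q=1$ to $w-P$, and adjust the constant term of $P$. ∎

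**Step 1: monomials.** For $1\le a,b\le r$ define
$$U_aG=\langle RDF_a,DG\rangle,\qquad\Sigma_{ab}=U_aF_b,\qquad\Delta=\Sigma-I.$$
Each $U_a$ is a derivation, and $\mathbb E[F_aG]=\mathbb E[U_aG]$. In particular $\mathbb E\Delta=0$. By the three rules, $\Sigma_{ab}\in\mathcal S_2$ and $U_a\mathcal S_j\subset j\mathcal S_{j+1}$. The Maurey–Pisier inequality, (7) and (8) give
$$\|F_a\|_p\le C,\qquad\|\Delta_{bb'}\|_{p/2}\le C\varepsilon,\qquad\|U_{a_1}\cdots U_{a_l}\Delta_{bb'}\|_{p/(l+2)}\le C\varepsilon^l\quad(1\le l\le k+1). \tag{10}$$

A *monomial* is an expression
$$G=\psi(\Delta)\,F^\alpha\prod_\nu Y_\nu .$$
Here $\psi$ is smooth with compact support in $\{|\Delta|<1/2\}$, where $|\Delta|$ is the Frobenius norm, and $\alpha$ is a multi-index. Each factor $Y_\nu$ is an entry of $\Delta$ to which $l_\nu\ge0$ of the operators $U_a$ have been applied. Define the *order* and *height* by
$$o(G)=\sum_\nu\max(l_\nu,1),\qquad h(G)=3o(G)-|\alpha|-\#\{\nu:l_\nu=0\}.$$
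We require $|\alpha|\le o(G)$. Then $|\alpha|+\sum_\nu(l_\nu+2)\le4o(G)$, so (10) and Hölder's inequality give
$$\mathbb E|G|\le C\|\psi\|_\infty\,\varepsilon^{o(G)}\qquad\text{if }o(G)\le k+1. \tag{11}$$

**Step 2: differentiating densities.** For a finite sum $G$ of monomials, define $w_G$ by $\mathbb E[g(F)G]=\int g\,w_G\,\gamma$. A priori, $w_G$ is a locally finite measure on $\mathbb R^r$.

The matrix $\Sigma$ is invertible on the support of $G$; denote the entries of its inverse by $\Sigma^{ia}$. For $g\in C_c^\infty(\mathbb R^r)$, apply $\mathbb E[F_aG']=\mathbb E[U_aG']$ to $G'=g(F)\Sigma^{ia}G$ and sum over $a$. Since $I-\Sigma^{-1}=\Sigma^{-1}\Delta$, we obtain
$$\mathbb E\big[(F_ig(F)-\partial_ig(F))\,G\big]=\mathbb E[g(F)\,\mathcal A_iG],$$
where
$$\mathcal A_iG=\sum_aU_a(\Sigma^{ia}G)+\sum_{a,b}\Sigma^{ia}\Delta_{ab}F_b\,G .$$
In the sense of distributions, this says that
$$\partial_iw_G=w_{\mathcal A_iG}. \tag{12}$$

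If $G$ is a monomial, the Leibniz rule writes $\mathcal A_iG$ as a sum of monomials of five types.

| Operation | Change in order | Change in height |
|---|---|---|
| $U_a$ acts on $\Sigma^{ia}\psi(\Delta)$, creating a factor with $l=1$ | $+1$ | $+3$ |
| $U_a$ acts on a factor with $l_\nu\ge1$ | $+1$ | $+3$ |
| $U_a$ acts on a factor with $l_\nu=0$ | $0$ | $+1$ |
| $U_a$ acts on some $F_b$, and $\Sigma_{ab}$ is absorbed into $\psi$ | $0$ | $+1$ |
| multiplication by $\Sigma^{ia}\Delta_{ab}F_b$ | $+1$ | $+1$ |

Each operation preserves the requirement $|\alpha|\le o(G)$. Iterating (12), all derivatives of $w_G$ are locally finite measures. So $w_G$ is a smooth function, and $\|w_G\|_{L^1(\gamma)}\le\mathbb E|G|$.

**Step 3: a finite recursion.** Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $\{|\Delta|\le1/4\}$ and compactly supported in $\{|\Delta|<1/2\}$. Start from $G_0=\chi(\Delta)$, which has order and height zero. Apply all the $\mathcal A_i$, expand into monomials, and repeat on each monomial of order at most $k$.

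Such monomials have height at most $3k$, and each step increases the height. The process therefore stops after at most $3k+1$ steps, at monomials of order exactly $k+1$. The number of monomials, and the functions $\psi$ that occur, depend only on $r$ and $k$.

We claim that, for every $G$ in this recursion, $w_G$ is within $C\varepsilon^{k+1}$ in $L^1(\gamma)$ of a polynomial of degree at most $3k-h(G)$. A negative degree means the zero polynomial.

If $o(G)=k+1$, the zero polynomial works, by (11). Otherwise, argue by downward induction on the height. By (12), $\nabla w_G$ is within $C\varepsilon^{k+1}$ of a polynomial field of degree less than $3k-h(G)$. Lemma 7 then proves the claim.

By (10) and Markov's inequality,
$$\|\mu_F-w_{G_0}\gamma\|\le\mathbb P(|\Delta|>1/4)\le C\varepsilon^{k+1}. \tag{13}$$
Hence $\|\mu_F-P\gamma\|\le C\varepsilon^{k+1}$ for some polynomial $P$ of degree at most $3k$.

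**Step 4: identification.** By Lemma 6(iii), the Fourier transform of $P\gamma-\mathcal E_k$ is bounded by $C\varepsilon^{k+1}$ on the ball $|t|\le1/(2B)$. The supremum of the Fourier transform over this ball is a norm on the finite-dimensional space $\{Q\gamma:\deg Q\le3k\}$. Therefore $\|P\gamma-\mathcal E_k\|\le C\varepsilon^{k+1}$. ∎

**Proof of the Corollary.** Write $\xi_i=\langle h_i,X\rangle$. For $1\le l\le k+2$,
$$D^lF_\theta=n^{-1/2}\sum_ig_{i,\theta}^{(l)}(\xi_i)\,h_i^{\otimes l},\qquad\|g^{(l)}_{i,\theta}(Z)\|_p\le A^{3/2}.$$
If $T$ is rooted of size $j\le k+2$, then $|T|^2$ is a closed contraction on a tree with $2j$ vertices. Since $p\ge2j$, the inequalities of Minkowski and Hölder give
$$\big\||T|^2\big\|_{p/(2j)}\le n^{-j}A^{3j}\sum_{(i_v)}\ \prod_{\text{edges }vv'}|\langle h_{i_v},h_{i_{v'}}\rangle|\le A^{5j}n^{1-j}.$$
The last step sums over the leaves one at a time. Thus $\mathbf T(k+2,p,A^{5/2},n^{-1/2})$ holds. ∎

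## 4. Proof of Theorem 2

The following lemma converts one moment into bounds on all derivatives. Its proof combines the rotation argument for Gaussian Bernstein inequalities [EI] with the elementary half of Latała's moment estimates [La].

**Lemma 8.** *If $G$ is a polynomial of degree at most $d$ on $\mathbb R^n$, then for $p\ge2$ and $j\ge1$,*
$$\big\|\,\|D^jG\|_{\rm op}\big\|_p\le(2d/\sqrt p)^j\,\|G\|_p .$$

*Proof.* Let $Y_1,Y_2,\dots$ be independent copies of $X$. The map $\vartheta\mapsto G(X\cos\vartheta+Y_1\sin\vartheta)$ is an $L^p$-valued trigonometric polynomial of degree at most $d$, with constant norm $\|G\|_p$. Bernstein's inequality, applied after pairing with the dual space, gives $\|DG(X)[Y_1]\|_p\le d\|G\|_p$. Iterating conditionally on the earlier $Y_i$, we get
$$\|D^jG(X)[Y_1,\dots,Y_j]\|_p\le d^j\|G\|_p .$$

Let $A$ be a fixed multilinear form and let $h_1,\dots,h_j$ be unit vectors. The conditional expectation of $A[Y_1,\dots,Y_j]$ given the variables $\langle Y_i,h_i\rangle$ is $A[h_1,\dots,h_j]\prod_i\langle Y_i,h_i\rangle$. Hence
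$$\|A[Y_1,\dots,Y_j]\|_p\ge\|A\|_{\rm op}\|Z\|_p^j\ge\|A\|_{\rm op}(\sqrt p/2)^j .$$
Apply this to $A=D^jG(X)$, conditionally on $X$. ∎

Put $\varepsilon=M^{-1/2}$ and $K=\max(L,1)(2d)^d$. By Lemma 8 and (3), condition (2) holds with $p=M$ for all $j$. So (4) follows from Lemma 6(i).

For (5) we may assume that $M$ is large. For bounded $M$, a small $c$ leaves only $k=0$, and a large $C$ makes the bound trivial. Let $K'=e\sqrt{2d}\,K$, and let $B$ be the constant of Lemma 6 for $K'$. Set
$$k_*=\Big\lfloor\frac M{(4eB)^2}\Big\rfloor,\qquad t_*=\frac{\sqrt M}{2B},\qquad b_0=1,\qquad b_j=(2B\varepsilon\sqrt j)^j .$$
Then $k_*+3\le M$, and $b_{j+1}\le b_j/2$ for $j<k_*$.

**Step 1: low frequencies.** Since $|z|^je^{-|z|^2/8}\le(2\sqrt j)^j$, Lemma 6(ii) gives
$$|P_j(z)|\le b_je^{3|z|^2/8}\quad(j\le k_*),\qquad|\widehat{\mathcal E}_{k_*}(t)|\le2e^{-|t|^2/8}. \tag{14}$$
By Lemma 6(iii),
$$|\widehat\mu_F(t)-\widehat{\mathcal E}_{k_*}(t)|\le(2+M)2^{-k_*}\le Ce^{-cM}\qquad(|t|\le t_*). \tag{15}$$
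These estimates apply to any standardized polynomial that satisfies (2) for all $j$, with $p=M$ and constant $K'$. The characteristic function of such a polynomial is therefore bounded by
$$2e^{-|t|^2/8}+Ce^{-cM}\qquad(|t|\le t_*). \tag{16}$$

**Step 2: high frequencies.** We reduce to (16) by conditioning on most of the noise. This random restriction is familiar from work on polynomial threshold functions [Ka].

Let $|t|>t_*$. Put $G=F_{t/|t|}$, $\eta=t_*/(eK|t|)<1$ and
$$G_x(y)=\eta^{-1}G\big(\sqrt{1-\eta^2}\,x+\eta y\big),$$
where $x,y$ are independent standard Gaussian vectors. Then
$$\widehat\mu_F(t)=\mathbb E_x\mathbb E_y\exp\Big(\mathrm i\,\frac{t_*}{eK}\,G_x(y)\Big).$$
The $j$th derivative of $G_x$ is $\eta^{j-1}D^jG$, evaluated at a standard Gaussian point. By Fubini's theorem and Markov's inequality, outside a set of $x$ of measure $de^{-M}$,
$$\big\|\,\|D^jG_x\|_{\rm op}\big\|_M\le eK\varepsilon^{j-1}\qquad\text{for all }j .$$

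Next, $S=|DG|^2$ lies in $\mathcal S_2$ and has mean at least $1$. The quantity $\mathbb E_y|DG_x|^2$ is a conditional expectation of $S$. Apply (8) with $q$ a small multiple of $M$, together with Jensen's and Markov's inequalities. This gives $\mathbb E_y|DG_x|^2\ge1/2$ outside a set of measure $e^{-cM}$.

The variance $\sigma_x^2$ of $G_x$ lies between $d^{-1}\mathbb E_y|DG_x|^2$ and $\mathbb E_y|DG_x|^2$. Outside the two exceptional sets, therefore, $(2d)^{-1/2}\le\sigma_x\le eK$. The standardization of $G_x$ then satisfies (2) with constant $K'$. The relevant frequency $\sigma_xt_*/(eK)$ lies in $[t_*/K',t_*]$. By (16), $|\widehat\mu_F(t)|\le Ce^{-cM}$. With (14) and (15), this proves
$$\|\widehat\mu_F-\widehat{\mathcal E}_{k_*}\|_\infty\le Ce^{-cM}. \tag{17}$$

**Step 3: total variation.** Write $N(g)=\int\big((1+|y|)|g|+|\nabla g|\big)\,dy$. Let $f=w_{G_0}\gamma$, as in Section 3. By (11) and (12) with $k=0$, we have $N(f)\le C$. By (8) with $q$ a small multiple of $M$,
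$$\|\mu_F-f\|\le\mathbb P(|\Delta|>1/4)\le Ce^{-cM}.$$

Every polynomial $Q$ satisfies
$$Q(-\nabla)\gamma(y)=\gamma(y)\,\mathbb EQ(y+\mathrm iZ). \tag{18}$$
Applying this to $P_j(z)$ and $z_aP_j(z)$, and using (14), gives
$$N\big(P_j(-\nabla)\gamma\big)\le Cb_j\qquad(j\le k_*). \tag{19}$$

Thus $g=f-\mathcal E_{k_*}$ satisfies $N(g)\le C$, and $\|\widehat g\|_\infty\le Ce^{-cM}$ by (17). Let $\gamma_\sigma$ be the density of $\sigma Z$. Then
$$\|g\|_1\le\int_{|y|>1/\sigma}|g|+\|g-g*\gamma_\sigma\|_1+\int_{|y|\le1/\sigma}|g*\gamma_\sigma|\le C\sigma+C\sigma^{-2r}e^{-cM}.$$
Choosing $\sigma=e^{-cM/(2r+1)}$ gives $\|\mu_F-\mathcal E_{k_*}\|\le Ce^{-c'M}$.

For $k\le k_*$, (19) now gives $\|\mu_F-\mathcal E_k\|\le Ce^{-c'M}+Cb_{k+1}$. Since $e^{-x}\le(u/x)^u$ for all $x,u>0$, this implies (5).

Finally, let $k=\lfloor aM\rfloor$ with $a\le c$ and $2Ca\le e^{-2}$. If $aM\ge1$, then (5) is at most $e^{-(k+1)}\le e^{-aM}$. If $aM<1$, then $k=0$ and the error is at most $2\le6e^{-aM}$. ∎

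## 5. Proof of Theorem 3

For the upper bound, let $M=2\lfloor m/2\rfloor$. Then $\|F\|_M=\|Z\|_M\le\sqrt M$, and $\mathcal E_k=\gamma$ for $k\le m-2$. Apply the last assertion of Theorem 2.

For the lower bound, we find a one-parameter family of cubics whose cumulants are, to leading order, orthogonal polynomials in the parameter. Adding independent cubics according to a quadrature rule cancels the leading terms. A fixed point argument then makes the cancellation exact.

For $a\in[-1,1]$ and $N>0$, let
$$b=\frac{1-a^2}4,\qquad g_a(x)=x+\frac a2x^2-\frac b3x^3,\qquad Y_{a,N}=Ng_a\big(Z/\sqrt N\big).$$
Let $J_n=P_n^{(2,2)}$ be the Jacobi polynomials. We use the following facts from [Sz, §§4.3, 4.4, 7.32]. They are orthogonal for the probability measure $\omega(da)=\frac{15}{16}(1-a^2)^2da$ on $[-1,1]$, with $J_0=1$ and
$$|J_n|\le\binom{n+2}2,\qquad h_n:=\int J_n^2\,d\omega=\frac{30(n+1)(n+2)}{(2n+5)(n+3)(n+4)}\ge\frac1{n+1}. \tag{20}$$
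With $W=\sqrt{1-2as+s^2}$, their generating function is
$$\sum_{n\ge0}J_n(a)s^n=\frac{16}{W(1-s+W)^2(1+s+W)^2}=\frac4{W(1-as+W)^2}. \tag{21}$$

**Lemma 9.** *For $n\ge0$, write $\kappa_{n+2}(Y_{a,N})/n!=NJ_n(a)+e_n(a,N)$. If $N\ge(n+2)^4$, then $|e_n(a,N)|\le5(n+2)^2$.*

*Proof.* We compute $\mathbb Ee^{sY_{a,N}}$ as a formal power series in $s$. For $f\in\mathbb R[x][[s]]$ and $h,\beta\in s\mathbb R[[s]]$,
$$\mathbb Ef(Z)=\mathbb E\big[f(Z+h)e^{-hZ-h^2/2}\big],\qquad\mathbb E\big[e^{\beta Z^2/2}f(Z)\big]=\frac{\mathbb Ef\big(Z/\sqrt{1-\beta}\big)}{\sqrt{1-\beta}} .$$
These identities hold for monomials $f$ and small real $h,\beta$, hence also as formal series.

Let $\xi\in s\mathbb R[[s]]$ solve $\xi=sg_a'(\xi)$, that is, $\xi(1-as+bs\xi)=s$. Squaring shows that
$$1-sg_a''(\xi)=1-as+2bs\xi=W .$$
It follows that $g_a'(\xi)=\xi/s=2/(1-as+W)$.

Put $\Lambda=sg_a(\xi)-\xi^2/2$. Then $\Lambda'=g_a(\xi)$ and $\xi'=g_a'(\xi)/W$. By (21),
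$$\Lambda''=\frac{g_a'(\xi)^2}W=\sum_{n\ge0}J_n(a)s^n .$$

The first identity, with $h=\sqrt N\xi$, turns the exponent $sY_{a,N}$ into
$$N\Lambda+\frac{1-W}2Z^2-\frac{sb}{3\sqrt N}Z^3 .$$
The second identity then gives
$$\log\mathbb Ee^{sY_{a,N}}=N\Lambda-\frac12\log W+\log\Big(1+\sum_{j\ge1}\frac{(6j-1)!!}{(2j)!}\Big(\frac{b^2s^2}{9NW^3}\Big)^j\Big).$$
The first term contributes $NJ_n(a)$. With $l=n+2$, it suffices to show that the coefficient of $s^l$ in the other two terms together has modulus at most $5$.

Write $a=\cos\vartheta$, so that $W^2=(1-e^{\mathrm i\vartheta}s)(1-e^{-\mathrm i\vartheta}s)$. The coefficient in $-\frac12\log W$ is $\cos(l\vartheta)/(2l)$. The same factorization shows that $W^{-3}$ is majorized coefficientwise by $(1-s)^{-3}$.

In the sum over $j$, only $j\le l/2$ matters. For these $j$,
$$\frac{(6j-1)!!}{(2j)!}\le\frac{(3j)^{3j}}{(2j/e)^{2j}}\le(50j)^j\le(25l)^j .$$
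Since $b\le1/4$, the relevant part of the sum is majorized by
$$A(s)=\sum_{1\le j\le l/2}\Big(\frac{25\,l\,s^2}{144N(1-s)^3}\Big)^j .$$
The last logarithm is then majorized, up to degree $l$, by $A/(1-A)$. At $s_0=1-1/l$ we have $A(s_0)<1/2$, because $N\ge l^4$. The coefficient of $s^l$ in $A/(1-A)$ is therefore at most $s_0^{-l}\le4$. ∎

Let $a_1,\dots,a_m$ and $w_1,\dots,w_m>0$ be the nodes and weights of Gauss quadrature for $\omega$. The rule is exact up to degree $2m-1$. Hence the $m\times m$ matrix with entries $\sqrt{w_i/h_n}\,J_n(a_i)$, for $1\le i\le m$ and $0\le n<m$, is orthogonal. By (20),
$$|J_n(a_i)|/h_n\le m^3,\qquad\frac1{w_i}=\sum_{n<m}\frac{J_n(a_i)^2}{h_n}\le m^6 .$$

Put $N=4m^{10}$. In $\mathbb R^m$, with coordinates indexed by $0\le n<m$, let
$$u^*=(N,0,\dots,0,1),\qquad\mathcal Q=\{u:\ |u-u^*|_\infty\le5m(m+1)^2\}.$$
For $u\in\mathcal Q$ define
$$N_i(u)=w_i\sum_{n<m}u_nJ_n(a_i)/h_n .$$
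Orthogonality gives $\sum_iN_i(u)J_n(a_i)=u_n$. Since $m\ge3$, each coordinate of $u-(N,0,\dots,0)$ has modulus at most $10m^3$. Hence
$$N_i(u)\ge m^{-6}(4m^{10}-10m^7)\ge(m+1)^4 .$$
By Lemma 9, the continuous map
$$u\longmapsto u^*-\Big(\sum_{i=1}^me_n\big(a_i,N_i(u)\big)\Big)_{0\le n<m}$$
sends $\mathcal Q$ into itself. By Brouwer's theorem it has a fixed point $u$.

Let $S$ be the sum of independent variables $Y_{a_i,N_i(u)}$, $1\le i\le m$. Cumulants add, so $\kappa_{n+2}(S)/n!=u_n^*$ for $0\le n<m$. The cubic polynomial $F=(S-\mathbb ES)/\sqrt N$ therefore satisfies
$$\kappa_1=0,\qquad\kappa_2=1,\qquad\kappa_3=\dots=\kappa_m=0,\qquad\kappa_{m+1}=(m-1)!\,N^{-(m+1)/2}.$$
Its first $m$ moments are Gaussian, and $\mathbb EF^{m+1}-\mathbb EZ^{m+1}=\kappa_{m+1}$. By Cauchy–Schwarz and hypercontractivity,
$$\kappa_{m+1}^2\le\|\mu_F-\gamma\|\,\big(\mathbb EF^{2m+2}+\mathbb EZ^{2m+2}\big)\le2(2m+1)^{3m+3}\,\|\mu_F-\gamma\| .$$
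Thus $\|\mu_F-\gamma\|\ge m^{-Cm}$. ∎

## 6. Proof of Theorem 4

Constants depend only on $q$, and $\kappa$ is small. Let $M=\kappa^{-1/(2q-2)}\le\kappa^{-1/4}$. Write $F=I_q(f)$, so that $\|f\|\le1$. By [NP12, §5.2], we have $\kappa>0$, $v^2\le\kappa$, and $\|f\otimes_sf\|^2\le\kappa$ for $1\le s<q$. By (6),
$$\|F\|_p\le\sqrt{2p}\qquad(2\le p\le M). \tag{22}$$
So Theorem 2 applies. Let $C_0\ge1$ be the constant in (4), and put $\rho=\sqrt M/(eC_0)\le\kappa^{-1/8}$. Let $k=\lfloor aM\rfloor$, where $a$ is small enough for Theorem 2 and for $\sqrt{2k}\le\rho/4$.

**Step 1: the cumulant series is small.** We claim that
$$\beta:=\sum_{l=3}^{k+2}\frac{|\kappa_l(F)|}{l!}\rho^l\le C\kappa^{1/8}. \tag{23}$$
By (4), the terms with $l>\log(1/\kappa)$ sum to at most $2M\kappa\le2\kappa^{3/4}$.

For smaller $l$ we use a matching argument, as in [ST]. The diagram formula writes $\kappa_l(F)$ as a sum of at most $(ql)^{ql/2}$ terms. Each is a contraction of $l$ copies of $f$ along a connected $q$-regular multigraph without loops. By Shannon's theorem [Sh], its $ql/2$ edges can be properly coloured with at most $3q/2$ colours. It therefore has a matching with at least $l/3$ edges.

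The graph is connected and $l\ge3$, so two matched vertices share fewer than $q$ edges. Merging them gives a tensor $f\otimes_sf$ of norm at most $\kappa^{1/2}$. Repeated use of Cauchy–Schwarz bounds the whole contraction by $\kappa^{l/6}$.

The $l$th term in (23) is thus at most $\big((ql)^{q/2}\kappa^{1/24}\big)^l$. For $l=3$ this is $C\kappa^{1/8}$. The sum over $4\le l\le\log(1/\kappa)$ is $o(\kappa^{1/8})$. This proves (23).

**Step 2: the relative error.** On the circle $|\lambda|=\rho/|z|$, the exponent in (1), truncated at $l=k+2$, has modulus at most $\beta|z|^2/\rho^2$. Since $\beta\le1$, Cauchy's estimate gives
$$|P_j(z)|\le(|z|/\rho)^j\big(e^{\beta|z|^2/\rho^2}-1\big)\le\beta\,(|z|/\rho)^je^{|z|^2/\rho^2}\qquad(1\le j\le k).$$
If $|y|\le\rho/4$, then $\|y+\mathrm iZ\|_{2j}\le\rho/2$. Cauchy–Schwarz gives $\mathbb E|P_j(y+\mathrm iZ)|\le C\beta2^{-j}$. By (18),
$$|\mathcal E_k(y)/\gamma(y)-1|\le C\beta\qquad(|y|\le\rho/4).$$

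By (22) and Markov's inequality, $F$ exceeds $\rho/4$ with probability at most $e^{-cM}$. The same is true of $Z$. Combining these bounds with Theorem 2, we get
$$|\mathbb P(F>x)-\mathbb P(Z>x)|\le C\beta\,\mathbb P(Z>x)+Ce^{-c_1M}\qquad(0\le x\le\rho/4).$$
For $x\le c\sqrt M$ with $c$ small, $\mathbb P(Z>x)\ge e^{-c_1M/2}$. Since $e^{-c_1M/2}\le C\kappa^{1/8}$ and $\sqrt M=\kappa^{-1/(4q-4)}$, the stated estimate follows.

**Step 3: optimality.** Let $\eta\to0$ and $n\ge\eta^{-4}$. With independent standard Gaussians $X_0$ and $X_{ij}$, and the Hermite polynomial $H_q$, put
$$F=\sqrt{\frac{1-\eta^2}n}\,\sum_{i=1}^n\prod_{j=1}^qX_{ij}+\eta\,\frac{H_q(X_0)}{\sqrt{q!}}\in\mathcal W_q .$$
Then $\kappa\asymp\eta^4$. The first summand is symmetric, so for $x\ge1$,
$$\mathbb P(F>x)\ge\tfrac12\,\mathbb P\big(\eta H_q(X_0)>x\sqrt{q!}\big)\ge c\exp\big(-C(x/\eta)^{2/q}\big).$$
For $x\ge A\eta^{-1/(q-1)}$ we have $(x/\eta)^{2/q}\le A^{-(2-2/q)}x^2$. If $A$ is a large constant, then $\mathbb P(F>x)\ge ce^{-x^2/4}$, and the ratio to $\mathbb P(Z>x)$ tends to infinity. Since $\eta^{-1/(q-1)}\asymp\kappa^{-1/(4q-4)}$, this completes the proof. ∎
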